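\documentclass[twoside,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\sumdag}{\sideset{}{^\dagger}\sum}

\begin{document}

\title{Low-lying zeros of zeta functions of quintic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one level density of the low-lying zeros of the Artin $L$-functions of $S_5$-quintic fields ordered by discriminant. The symplectic density was known for test functions whose Fourier transforms are supported in $(-1/100,1/100)$. We extend this range to $(-1/20,1/20)$ unconditionally and to $(-1/5,1/5)$ under the generalized Riemann hypothesis. The main tool is a self-dual summation formula for quintic rings weighted by their number of primes of degree one.
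\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to N. Katz and P. Sarnak \cite{KS}, a natural family of $L$-functions has a symmetry type, which determines the statistics of its zeros close to the central point. For restricted test functions, this is known for quadratic Dirichlet $L$-functions \cite{OS}, for $L$-functions of holomorphic cusp forms \cite{ILS} and for class group $L$-functions \cite{FI}, among others. This paper concerns the family of quintic fields, the largest degree for which number fields have been counted by discriminant.

For a quintic field $K$ of discriminant $d_K$, write $\zeta_K(s)=\zeta(s)L(s,\rho_K)$. Let $\phi$ be an even Schwartz function whose Fourier transform $\hat\phi$ has compact support. For $|d_K|\le X$, we set
\[
D(K,\phi)=\sum_{\gamma}\phi\Big(\frac{\gamma\log X}{2\pi}\Big),
\]
where $\frac12+i\gamma$ runs over the non-trivial zeros of $L(s,\rho_K)$ with multiplicity. As in \cite{SST1}, we do not assume Artin's conjecture, and a pole counts as a zero of negative multiplicity. Under the generalized Riemann hypothesis for Dedekind zeta functions (GRH), summing over the zeros of $\zeta_K(s)$ instead changes $D(K,\phi)$ by $o(1)$.

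Fix one of the three possible signatures. Let $\cF(X)$ be the set of isomorphism classes of quintic fields of this signature with $|d_K|\le X$ whose Galois closure has group $S_5$. M. Bhargava \cite{B3} proved that $\#\cF(X)$ is asymptotic to a positive multiple of $X$. The expected symmetry type is symplectic, that is,
\begin{equation}\label{density}
\lim_{X\to\infty}\frac1{\#\cF(X)}\sum_{K\in\cF(X)}D(K,\phi)=\int_{\R}\phi(x)\Big(1-\frac{\sin 2\pi x}{2\pi x}\Big)\dif x .
\end{equation}

For cubic fields, A. Yang \cite{Yang} proved the analogue of \eqref{density} when $\hat\phi$ is supported in $(-1/50,1/50)$, and A. Shankar, A. S\"odergren and N. Templier \cite{SST2} reached $(-2/5,2/5)$. Recently V. Ahlquist \cite{Ahl} enlarged the support further under GRH, and deduced that at least $75\%$ of the central values in that family are non-zero. For quintic fields, \eqref{density} was studied by P. J. Cho and H. H. Kim \cite{CK} and by Shankar, S\"odergren and Templier \cite{SST1}, who obtained the range $(-1/100,1/100)$. These works rest on the power-saving count of Shankar and J. Tsimerman \cite{ST}. The problem of enlarging the support, for instance by large sieve inequalities and Fourier transforms of orbital measures, is raised in the introduction of \cite{SST1}. Our main result is the following.

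\begin{theorem}\label{thmGRH}
Assume GRH. Then \eqref{density} holds whenever the support of $\hat\phi$ is contained in $(-1/5,1/5)$.
\end{theorem}

Here is an outline of the proof. The explicit formula reduces the problem to averaging the number of primes of degree one above $p$. Quintic rings correspond to quadruples $v$ of alternating $5\times5$ matrices, and this number is generically the number of matrices of rank two, up to scaling, in the span of $v$ modulo $p$. We extend it to all $v$ in such a way that Poisson summation in the forty coordinates, followed by a change of lattice, reproduces the same function. A sum over discriminants of size $X$ then becomes $X/p^5$ times a sum of the same kind over discriminants of size $p^{10}/X$ (Proposition \ref{voronoi}). GRH can therefore be applied to the \emph{dual} rings. Some of these are reducible and give no cancellation over $p$. We bound their contribution by using the summation formula a second time, in the opposite direction and with primes of a different size.

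The same formula gives a mean square estimate for sums over primes, from which we deduce an unconditional result.

\begin{theorem}\label{thmunc}
The relation \eqref{density} holds whenever the support of $\hat\phi$ is contained in $(-1/20,1/20)$.
\end{theorem}

Taking non-negative $\phi$ that approximate $(\sin(\pi x/5)/(\pi x/5))^2$ in Theorem \ref{thmGRH}, we obtain the next bound. The range $(-1/100,1/100)$ gives $199/2$ in place of $9/2$.

\begin{corollary}
Under GRH,
\[
\limsup_{X\to\infty}\frac1{\#\cF(X)}\sum_{K\in\cF(X)}\operatorname{ord}_{s=1/2}\zeta_K(s)\le\frac92 .
\]
\end{corollary}

Several ingredients come from earlier work. Poisson summation over a family is familiar from the quadratic case \cite{OS,Sound}. For binary cubic forms with congruence weights it was developed by T. Taniguchi and F. Thorne \cite{TT} and applied to low-lying zeros in \cite{SST2}. The removal of singular terms by a differential operator is due to M. Sato and T. Shintani \cite{SS}. Changes of lattice are used to count non-maximal rings in \cite{DH,BST}.

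\subsection{Notations} We write $e(x)=e^{2\pi ix}$ and $\hat\phi(u)=\int_\R\phi(x)e(-ux)\dif x$. The Mellin transform of $W$ is $\tilde W(s)=\int_0^\infty W(x)x^{s-1}\dif x$. The letters $p,q,\ell$ denote primes. The letter $\eps$ denotes a small positive number, not always the same, on which implied constants may depend.

\section{Preliminaries}

\subsection{The Explicit Formula}

For $K\in\cF(X)$ and $p\nmid d_K$, let $\sigma_p\subset S_5$ be the Frobenius class. We use the following consequence of the zero-free region and Chebotarev theorem of R. J. Lemke Oliver, J. Thorner and A. Zaman \cite{LTZ}, applied to the Galois closures. It is unconditional.

\begin{lemma}\label{cheb}
There is a constant $A$ such that all but $O(X^{1/2})$ fields $K\in\cF(X)$ satisfy
\[
\sum_{p\le x,\ p\nmid d_K}\chi(\sigma_p)\ll\frac{x}{\log^2x}
\]
for all $x\ge(\log X)^A$ and all irreducible characters $\chi$ of $S_5$ of degree greater than one.
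\end{lemma}

We call these fields \emph{typical}. For an \'etale quintic algebra $K$ over $\Q$, let $1+\lambda_K(p)$ be the number of prime ideals of norm $p$ in its maximal order. Put
\[
a_p=\frac{\log p}{\sqrt p}\,\hat\phi\Big(\frac{\log p}{\log X}\Big),\qquad S(K,\phi)=\sum_pa_p\lambda_K(p).
\]

\begin{lemma}\label{explicit}
For every quintic field with $|d_K|\le X$,
\begin{equation}\label{ef1}
D(K,\phi)=-\frac{2S(K,\phi)}{\log X}+O(1).
\end{equation}
Uniformly for typical $K\in\cF(X)$,
\begin{equation}\label{ef2}
D(K,\phi)=\hat\phi(0)\frac{\log|d_K|}{\log X}-\frac{\phi(0)}2-\frac{2S(K,\phi)}{\log X}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The explicit formula \cite[Proposition 2.1]{SST1} gives
\[
D(K,\phi)=\hat\phi(0)\frac{\log|d_K|}{\log X}-\frac{2S(K,\phi)}{\log X}-\frac2{\log X}\sum_p\frac{c_p\log p}{p}\hat\phi\Big(\frac{2\log p}{\log X}\Big)+O\Big(\frac1{\log X}\Big),
\]
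where $|c_p|\le4$. This proves \eqref{ef1}. For $K\in\cF(X)$ and $p\nmid d_K$, we have $c_p=\chi_4(\sigma_p^2)$, with $\chi_4$ the standard character. Decomposing its symmetric and exterior squares gives $\chi_4(\sigma^2)=1+\chi_4(\sigma)+\chi_5(\sigma)-\chi_6(\sigma)$, where $\chi_d$ is irreducible of degree $d$. The ramified primes and the primes below $(\log X)^A$ contribute $o(1)$. By Lemma \ref{cheb} we may therefore replace $c_p$ by $1$, and the prime number theorem gives \eqref{ef2}.
\end{proof}

If $\hat\phi$ is supported in $(-1,1)$, the right side of \eqref{density} equals $\hat\phi(0)-\phi(0)/2$. Both theorems thus reduce to the estimate
\begin{equation}\label{goal}
\sum_{K\in\cF(X)}S(K,\phi)=o(X\log X).
\end{equation}

\subsection{Quintic rings}

We recall what we need from \cite{B2,B3}; see also \cite{ST} and \cite[\S3.3]{SST1}. Let $V$ be the space of quadruples $v=(A_1,\dots,A_4)$ of alternating $5\times5$ matrices, and write $v(t)=\sum_kt_kA_k$. The group $GL_4\times GL_5$ acts on $V$. The discriminant $\Delta$ is a form of degree $40=\dim V$ with
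\begin{equation}\label{weight}
\Delta((g_4,g_5)v)=(\det g_4)^{10}(\det g_5)^{16}\Delta(v).
\end{equation}
The orbits of $\Gamma=GL_4(\Z)\times SL_5(\Z)$ on $V_\Z$ correspond to quintic rings with a sextic resolvent, and $\Delta(v)$ is the discriminant of the ring. A maximal ring corresponds to exactly one orbit. For the ring of integers of a field in $\cF(X)$, the stabilizer is trivial. Maximality at $p$ is a condition on $v$ modulo $p^2$.

Suppose that $\Delta(v)\ne0$. The five $4\times4$ Pfaffians of $v(t)$ then have five common zeros in $\PP^3$, whose coordinate algebra $K_v$ is the algebra of fractions of the ring. If $p\nmid\Delta(v)$, the splitting type of $p$ in $K_v$ is the cycle type of Frobenius on the five zeros modulo $p$. We call $v$ \emph{irreducible} if $K_v$ is a field. We abbreviate $\lambda_{K_v}$ and $S(K_v,\phi)$ to $\lambda_v$ and $S(v,\phi)$.

The group $GL_4(\R)\times SL_5(\R)$ has three open orbits $V^{(0)},V^{(1)},V^{(2)}$ in $V_\R$, one for each signature. Let $V^{(i)}$ correspond to our signature. We write $\sum^*$ for a sum over the $\Gamma$-orbits on $V_\Z$ with $\Delta\neq0$, each weighted by the reciprocal of the order of its stabilizer. This order is at most $120$. We write $\sum^\dagger$ for the same sum restricted to $V^{(i)}$. By \cite[Theorem 6 and \S2.7]{B3}, there is $\kappa>0$ such that
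\begin{equation}\label{count}
\sumdag_{\substack{|\Delta(v)|\le X\\ v\text{ irreducible}}}f(v)=\kappa\bar fX+o_f(X)
\end{equation}
for every $\Gamma$-invariant periodic function $f$ on $V_\Z$ with mean $\bar f$. We also have
\begin{equation}\label{tail}
\sumstar_{|\Delta(v)|\le Y}1\ll Y^{1+\eps},\qquad\sumstar_{\substack{|\Delta(v)|\le Y\\ v\text{ not maximal at }p}}1\ll\frac{Y^{1+\eps}}{p^2},
\end{equation}
and one may take $\eps=0$ if only irreducible $v$ are counted.

For irreducible $v$ this is \cite[Theorem 6 and Proposition 19]{B3}. The proof of the latter uses Brakenhoff's bound for subrings and the bound $O(c^6)$ for the number of resolvents of a ring of content $c$. It shows that at most $a(k)$ orbits have index $k$ in a given maximal ring, where $\sum_ka(k)k^{-2}\ll1$ and $\sum_{p\mid k}a(k)k^{-2}\ll p^{-2}$. These bounds are local, so they hold in every \'etale quintic algebra. There are $O(Y)$ fields of degree at most five with absolute discriminant at most $Y$ \cite{DH,B1,B3}, and hence $O(Y^{1+\eps})$ such algebras. This gives \eqref{tail} in general.

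\subsection{A self-dual weight}

For an alternating $5\times5$ matrix $A$ over $\F_p$, put
\[
\beta(A)=\begin{cases}p^2+1&\text{if }A=0,\\ 1&\text{if }A\text{ has rank }2,\\ 0&\text{if }A\text{ has rank }4.\end{cases}
\]
For $v\in V_\Z$ and square-free $n$, define
\[
\theta_p(v)=\sum_{t\in\PP^3(\F_p)}\beta(v(t)),\qquad\theta_n(v)=\prod_{p\mid n}\theta_p(v).
\]
Let $\langle A,B\rangle=\sum_{j<k}a_{jk}b_{jk}$. The following identity is a special case of the character sums of P. Delsarte and J. M. Goethals \cite{DG}, and explains the value of $\beta(0)$.

\begin{lemma}\label{selfdual}
For every alternating $B$ we have $\sum_A\beta(A)e(\langle A,B\rangle/p)=p^5\beta(B)$.
\end{lemma}

\begin{proof}
Let $r\in\{1,3,5\}$ be the dimension of the kernel of $B$. Then
\[
\sum_{x,y\in\F_p^5}e(\langle x\wedge y,B\rangle/p)=p^{5+r}.
\]
Each matrix of rank two equals $x\wedge y$ for $p(p^2-1)$ pairs $(x,y)$, and the zero matrix does so for $p^6+p^5-p$ pairs. The sum in the lemma is therefore
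\[
p^2+1+\frac{p^{5+r}-p^6-p^5+p}{p(p^2-1)}=p^5\,\frac{p^{r-1}-1}{p^2-1}=p^5\beta(B).\qedhere
\]
\end{proof}

Although $\theta_p(v)$ can exceed $p^5$, it is bounded in mean square.

\begin{lemma}\label{theta}
If $v$ is maximal at $p$, then $v(t)\neq0$ for all $t\in\PP^3(\F_p)$ and $\theta_p(v)\ll1$. Moreover, uniformly in $p$,
\[
\sumstar_{|\Delta(v)|\le Y}\theta_p(v)^2\ll Y^{1+\eps},
\]
and one may take $\eps=0$ if only irreducible $v$ are counted.
\end{lemma}

\begin{proof}
We regard $A_1,\dots,A_4$ as alternating forms on $\Z^5$, with basis $e_1,\dots,e_5$. We say that a set of orbits has \emph{density $\ll\delta$} if it contains $O(\delta Y^{1+\eps})$ orbits with $0<|\Delta|\le Y$, of which $O(\delta Y)$ are irreducible. All the changes of lattice below preserve $K_v$. If one of them gives an integral quadruple and divides $\Delta$ by a positive power of $p$, then $v$ is not maximal at $p$.

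Let $k$ be the dimension of the kernel of $t\mapsto v(t)$ on $\F_p^4$. Suppose that $k\ge1$. After a change of basis we may divide $k$ of the forms by $p$, which divides $\Delta$ by $p^{10k}$. Each resulting orbit comes from $O(p^{k(4-k)})$ orbits. Hence the case $k=1$ has density $\ll p^{-7}$ and the case $k\ge2$ has density $\ll p^{-16}$. In these cases $\theta_p\ll p^3$ and $\theta_p\ll p^5$ respectively, so their contribution is acceptable.

Now let $k=0$. Consider the following conditions modulo $p$, each understood up to a change of bases.
\begin{enumerate}
\item[(a)] $A_1,A_2$ vanish on $\langle e_1,\dots,e_4\rangle$. Then replace $e_5$ by $pe_5$ and divide $A_1,A_2$ by $p$.
\item[(b)] $e_1$ lies in the kernels of $A_1,A_2,A_3$. Then replace $e_1$ by $e_1/p$ and $A_4$ by $pA_4$.
\item[(c)] All four forms vanish on $\langle e_1,e_2,e_3\rangle$. Then replace $e_4,e_5$ by $pe_4,pe_5$ and divide all four forms by $p$.
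\item[(d)] $A_1,A_2,A_3$ vanish on $\langle e_1,\dots,e_4\rangle$. Then replace $e_5$ by $pe_5$ and divide $A_1,A_2,A_3$ by $p$.
\end{enumerate}
Each operation gives an integral quadruple $v'$. By \eqref{weight}, it divides $\Delta$ by $p^4$, $p^6$, $p^8$ and $p^{14}$ respectively.

Let $Q(t)=(Q_1,\dots,Q_5)^T$ be the vector of signed Pfaffians modulo $p$, so that $v(t)Q(t)=0$. Let $Z\subset\PP^3$ be its zero locus. Then $\theta_p(v)=\#Z(\F_p)$. As $Z$ has bounded degree, there is an absolute constant $C$ with the following property: if $\#Z(\F_p)>Cp^{j-1}$, then $Z$ contains a geometrically irreducible variety of dimension at least $j$ defined over $\F_p$.

Suppose that $\#Z(\F_p)>C$, and let $Z_0$ be such a variety of positive dimension. If $Z$ contains a line over $\F_p$, the corresponding forms are $x\wedge(t_1y+t_2z)$ and (a) holds. Assume that it contains no such line. If $Z_0$ lies in a plane, then it is a conic, and on that plane $Q(t)$ is a quadratic form times a fixed non-zero vector. This gives (b).

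If $Z_0$ lies in no plane, then the quadrics containing it are irreducible and span a space of dimension at most three. We may assume that $Q_1,\dots,Q_r$ are linearly independent and that the other $Q_j$ vanish, where $1\le r\le3$. Two coprime quadrics satisfy no relation with linear coefficients. Hence $v(t)Q(t)=0$ gives (b) if $r\le2$. If $r=3$, each of the first three rows of this identity involves only two of the quadrics. The upper left $3\times3$ block of $v(t)$ therefore vanishes, which is (c). In all cases $v$ is not maximal at $p$, and the first assertion follows.

Suppose next that $\#Z(\F_p)>Cp$. Then $Z$ contains a plane or an irreducible quadric surface over $\F_p$. A linear space of decomposable forms either has a common linear factor, or lies in the exterior square of a three-dimensional space. So a plane gives (d) or (b), and $Z=\PP^3$ gives (d). If $Z\ne\PP^3$ contains an irreducible quadric surface, we are in the case $r=1$ above, and (b) holds. Thus $\theta_p\ll p^2$ unless (d) holds, and $\theta_p\ll p$ unless (b) or (d) holds.

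In cases (b) and (d), the orbit of $v$ is recovered from $v'$ by choosing a subspace of dimension or codimension one in each of $\F_p^4$ and $\F_p^5$. There are $O(p^7)$ choices, so (d) has density $\ll p^{-7}$. In case (b), the choice consists of a point $t\in\PP^3(\F_p)$ and a hyperplane on which $v'(t)$ vanishes. If $v'(t)\ne0$, this forces $v'(t)$ to have rank two, and then there are $p+1$ such hyperplanes. The number of choices is therefore $O(p)$ if $v'$ is maximal at $p$, and $O(p^4)$ whenever $v'$ has $k=0$. By \eqref{tail} and the bound for $k\geq1$, case (b) has density
\[
\ll p^{-6}\big(p+p^4\cdot p^{-2}+p^7\cdot p^{-7}\big)\ll p^{-4}.
\]
We now add the contributions of (d), of the rest of (b), of the other non-maximal orbits, and of the maximal ones. The mean of $\theta_p^2$ is
\[
\ll p^6\cdot p^{-7}+p^4\cdot p^{-4}+p^2\cdot p^{-2}+1\ll1.\qedhere
\]
\end{proof}

In particular, $\theta_p(v)=1+\lambda_v(p)$ when $p\nmid\Delta(v)$. Put
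\[
E(v)=\sum_p\frac{\log p}{\sqrt p}\,|\theta_p(v)-1-\lambda_v(p)|.
\]
The primes $p\mid\Delta(v)$ at which $v$ is maximal contribute $O(\sqrt{\log|2\Delta(v)|})$ to $E(v)$. By the Cauchy--Schwarz inequality, \eqref{tail} and Lemma \ref{theta}, the sum of $\theta_p+1$ over the orbits with $|\Delta|\le Y$ that are not maximal at $p$ is $O(Y^{1+\eps}/p)$, again with $\eps=0$ for irreducible orbits. Hence, for $Y\ge2$,
\begin{equation}\label{E}
\sumstar_{|\Delta(v)|\le Y}E(v)\ll Y^{1+\eps},\qquad\sumstar_{\substack{|\Delta(v)|\le Y\\ v\text{ irreducible}}}E(v)\ll Y\sqrt{\log Y}.
\end{equation}

\subsection{Poisson Summation}

We identify $V$ with its dual by the pairing $[v,w]$ obtained by summing $\langle\cdot,\cdot\rangle$ over the four components. Then $[gv,g^{-T}w]=[v,w]$. The $b$-function of $V$ is known (see \cite{Kimura,Ukai}): we have $\Delta(\partial)\Delta^{s-1}=c_0B(s)\Delta^{s-2}$, where $c_0\ne0$ and
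\begin{equation}\label{bfunction}
B(s)=(s-1)^8\prod_{a\in\{\frac16,\frac14,\frac13\}}\big((s-1)^2-a^2\big)^4\prod_{a\in\{\frac1{10},\frac3{10}\}}\big((s-1)^2-a^2\big)^2 .
\end{equation}
Factor $B=B_+B_-$ into monic polynomials, where the roots of $B_+$ are at least $1$ and those of $B_-$ are at most $9/10$. We call $W\in C_c^\infty(0,\infty)$ \emph{admissible} if $\tilde W/B_-$ is entire. Equivalently, $W=B_-(-x\frac{d}{dx})W_1$ for some $W_1\in C_c^\infty(0,\infty)$.

For a function $f$ on $V_\Z$ of period $m$, let
\[
\hat f(w)=m^{-40}\sum_{v\bmod m}f(v)e([v,w]/m).
\]
A \emph{selector} of modulus $m$ is a function $h:V_\Z\to\{0,1\}$ of period $m$ that is invariant under $GL_4(\Z/m\Z)\times SL_5(\Z/m\Z)$ and is supported on irreducible elements.

\begin{proposition}\label{voronoi}
Let $W$ be admissible. There are smooth functions $W^\sharp_0,W^\sharp_1,W^\sharp_2$ on $(0,\infty)$, depending only on $W$ and our signature, such that
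\begin{equation}\label{decay}
\Big(y\frac{d}{dy}\Big)^kW_j^\sharp(y)\ll_{k,c}y^{-c}\qquad(k\ge0,\ c>0)
\end{equation}
and the following holds. For every selector $h$ of modulus $m$, every square-free $n$ prime to $m$ and every $X>0$,
\begin{equation}\label{vor}
\begin{split}
\sumdag_vh(v)\theta_n(v)W\Big(\frac{|\Delta(v)|}X\Big)&=\kappa\bar h\bar\theta_n\tilde W(1)X\\
&\quad+\frac X{n^5}\sumstar_w\hat h(w)\theta_n(w)W_w^\sharp\Big(\frac{X|\Delta(w)|}{m^{40}n^{10}}\Big).
\end{split}
\end{equation}
Here $W^\sharp_w=W^\sharp_j$ for $w\in V^{(j)}$, and $\bar\theta_n=\prod_{p\mid n}\bar\theta_p$ with $\bar\theta_p=1+O(1/p)$.
\end{proposition}

\begin{proof}
Let $G^1$ be the subgroup of $GL_4(\R)\times SL_5(\R)$ on which $\det g_4=\pm1$. For a function $F$ on $V_\R$, put $I_jF(y)=\int_{G^1}F(gv)\dif g$, where $v$ is any point of $V^{(j)}$ with $|\Delta(v)|=y$. As $|\Delta|^{-1}\dif v$ is an invariant measure, there are $c_j'>0$ with
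\begin{equation}\label{polar}
\int_{V^{(j)}}F(v)|\Delta(v)|^{s-1}\dif v=c_j'\int_0^\infty I_jF(y)y^{s-1}\dif y .
\end{equation}
Write $W=B_-(-x\frac d{dx})W_1$. Every function in $C_c^\infty(0,\infty)$ has the form $I_iF_0$ with $F_0\in C_c^\infty(V^{(i)})$, as one sees by multiplying a suitable non-negative bump function by a function of $|\Delta|$. Choose $F_0$ so that $I_iF_0(y)$ is a constant multiple of $yW_1(y)$, and put $F=\Delta(\partial)F_0$. Integrating by parts in \eqref{polar}, we see that for the right constant
\[
I_iF=B\Big(-x\frac d{dx}\Big)W_1=B_+\Big(-x\frac d{dx}\Big)W.
\]

The Fourier transform $\hat F$ is $\Delta$ times a Schwartz function. If $M(v)=(1+\|v\|)^{-N}$, then $I_jM$ is decreasing, so \eqref{polar} gives $I_jM(y)\ll y^{-1-c}$ for any $c\ge0$ once $N$ is large. Hence $I_j|\hat F|(y)\ll_cy^{-c}$. The Euler operator on $V_\R$ preserves the space of Schwartz multiples of $\Delta$, so $I_j\hat F$ satisfies \eqref{decay}.

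Let $f=h\theta_n$, which has period $mn$. For $g\in G^1$, Poisson summation gives
\[
\sum_{v\in V_\Z}f(v)F(X^{-1/40}gv)=X\sum_{w\in V_\Z}\hat f(w)\hat F\Big(\frac{X^{1/40}g^{-T}w}{mn}\Big).
\]
The points with $\Delta=0$ contribute nothing to either side. We integrate over $G^1/\Gamma$ and unfold. This is justified by \eqref{tail} and the bound for $I_j|\hat F|$. Let $\Sigma(X)$ be the left side of \eqref{vor} and let $\cD=X\frac d{dX}$. We obtain
\begin{equation}\label{ode}
B_+(\cD)\Sigma(X)=X\sumstar_w\hat f(w)\,I_w\hat F\Big(\frac{X|\Delta(w)|}{(mn)^{40}}\Big),
\end{equation}
where $I_w=I_j$ for $w\in V^{(j)}$.

For $\alpha\ge1$, define $J_\alpha H(y)=-\int_1^\infty H(uy)u^{-\alpha}\dif u$. This operator preserves the bounds \eqref{decay}, and $(\cD-\alpha)\big(X\,J_\alpha H(aX)\big)=XH(aX)$ for all $a>0$. Let $W^\sharp_j$ be the result of applying $J_\alpha$ to $I_j\hat F$ for each root $\alpha$ of $B_+$, with multiplicity. By \eqref{ode}, the function
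\begin{equation}\label{difference}
\Sigma(X)-\kappa\bar f\tilde W(1)X-X\sumstar_w\hat f(w)W^\sharp_w\Big(\frac{X|\Delta(w)|}{(mn)^{40}}\Big)
\end{equation}
is annihilated by $B_+(\cD)$. It is thus a linear combination of functions $X^\alpha\log^kX$ with $\alpha\ge1$. Since $f$ is supported on irreducible elements, \eqref{count} and \eqref{decay} show that it is $o(X)$ as $X\to\infty$. Hence \eqref{difference} vanishes identically.

It remains to rewrite the dual sum. The functions $h$ and $\theta_p$ are invariant under invertible scalars, so $\hat f=\hat h\prod_{p\mid n}\hat\theta_p$. The function $v\mapsto\beta(v(t))$ has Fourier transform supported on the quadruples $(t_1B,\dots,t_4B)$, where by Lemma \ref{selfdual} it equals $p^{-5}\beta(B)$. Viewing $w$ as a linear map on $L=\Z^4$, we get
\begin{equation}\label{thetahat}
\hat\theta_p(w)=p^{-5}\sum_{\substack{[L:L_1]=p\\ w(L_1)\equiv0\bmod p}}\beta(w(x_{L_1})),
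\end{equation}
where $x_{L_1}$ is any element of $L\setminus L_1$. In particular,
\[
\bar\theta_p=p^{-5}(p^2+1)(p^3+p^2+p+1)=1+O(1/p).
\]

Given $L_1$ as in \eqref{thetahat}, the map $w$ is integral on $L'=p^{-1}L_1$. It defines there a quadruple $w'$ of the same signature, with $\Delta(w')=p^{-30}\Delta(w)$. Conversely, start from an integral quadruple $w'$ on $L'$. The lattices $L$ with $pL'\subset L\subset L'$ and $[L:pL']=p$ correspond to the points $t\in\PP(L'/pL')$, and the weight in \eqref{thetahat} becomes $\beta(w'(t))$. This correspondence between pairs $(w,L_1)$ and pairs $(w',t)$ preserves isomorphisms and automorphism groups. It leaves $\hat h$ and the factors at the other primes unchanged. Applying it for each $p\mid n$, we find that
\[
\sumstar_w\hat f(w)W^\sharp_w\Big(\frac{X|\Delta(w)|}{(mn)^{40}}\Big)=\frac1{n^5}\sumstar_{w'}\hat h(w')\theta_n(w')W^\sharp_{w'}\Big(\frac{X|\Delta(w')|}{m^{40}n^{10}}\Big).
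\]
This proves \eqref{vor}.
\end{proof}

Suppose that $n$ has at most two prime factors. By Lemma \ref{theta}, the Cauchy--Schwarz inequality and \eqref{decay} with $c=1+\eps$, the last term of \eqref{vor} is
\begin{equation}\label{trivialdual}
\ll\frac X{n^5}\Big(\frac{m^{40}n^{10}}X\Big)^{1+\eps}.
\end{equation}
A non-zero real admissible weight must change sign. For other weights we have a weaker estimate.

\begin{lemma}\label{general}
Let $W_0\in C_c^\infty(0,\infty)$ be arbitrary. Let $h,m,n$ be as in Proposition \ref{voronoi}, where $n$ has at most two prime factors. Then for all $X>0$,
\[
\sumdag_vh(v)\theta_n(v)W_0\Big(\frac{|\Delta(v)|}X\Big)=\kappa\bar h\bar\theta_n\tilde W_0(1)X+O\big(X^{9/10+\eps}m^4n^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Let $H(X)$ be the difference between the sum and the main term. Then $B_-(\cD)H$ is the corresponding difference for the admissible weight $B_-(-x\frac d{dx})W_0$. It is $O(X)$ by Lemma \ref{theta}, and it is also bounded by \eqref{trivialdual}. Taking the geometric mean of these bounds, with exponent $(1/10-\eps)/(1+\eps)$ on the second, gives
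\[
B_-(\cD)H(X)\ll X^{9/10+\eps}m^4n^{1/2}\qquad(X>0).
\]
For small $X$ the sum is empty and $H$ is a multiple of $X$. We may therefore invert each factor $\cD-\alpha$ of $B_-(\cD)$ by the operator $G(X)\mapsto\int_0^1G(uX)u^{-\alpha-1}\dif u$. This preserves the bound, since $\alpha\le9/10$.
\end{proof}

\subsection{A mean square estimate}

The next lemma allows us to discard any set of orbits of small density.

\begin{lemma}\label{UI}
Assume the hypotheses of Theorem \ref{thmGRH} or those of Theorem \ref{thmunc}. There is $\eta>0$ with the following property. Fix $u\in(0,1]$ and let $X$ be large in terms of $u$. For every selector $h$ of modulus $m\le X^\eta$ and every function $g$ on orbits with $|g|\le1$,
\begin{equation}\label{UI1}
\sumdag_{|\Delta(v)|\le uX}h(v)|g(v)S(v,\phi)|\ll\Big(uX\sumdag_{|\Delta(v)|\le uX}h(v)|g(v)|^2\Big)^{1/2}\log X+X\sqrt{\log X}.
\end{equation}
Moreover, for every subset $\mathcal S\subset\cF(X)$,
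\begin{equation}\label{UI2}
\sum_{K\in\mathcal S}|S(K,\phi)|\ll(X\,\#\mathcal S)^{1/2}\log X+X\sqrt{\log X}.
\end{equation}
The implied constants depend only on $\phi$.
\end{lemma}

\begin{proof}
Suppose first that $\hat\phi$ is supported in $[-\sigma,\sigma]$ with $\sigma<1/20$. Put
\[
T(v)=\sum_{p\nmid m}a_p(\theta_p(v)-1),
\]
so that
\begin{equation}\label{ST}
S(v,\phi)-T(v)\ll E(v)+\sqrt{\log 2m}.
\end{equation}
Let $W_0\ge0$ be a smooth compactly supported majorant of the indicator function of $[1/2,1]$. We expand $|T(v)|^2$ and sum it against $h(v)W_0(|\Delta(v)|/Y)$. By Lemma \ref{theta}, the diagonal terms contribute $\ll Y\sum_p|a_p|^2\ll Y\log^2X$. For $p\ne q$, we apply Lemma \ref{general} with $n=pq,p,q,1$. The four main terms combine to a multiple of $(\bar\theta_p-1)(\bar\theta_q-1)$, so
\[
\sumdag_vh(v)(\theta_p(v)-1)(\theta_q(v)-1)W_0\Big(\frac{|\Delta(v)|}Y\Big)\ll\frac Y{pq}+Y^{9/10+\eps}m^4(pq)^{1/2}.
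\]
Summing over $p,q\le X^\sigma$ and over $Y=2^{-j}uX$ with $j\ge0$, we obtain
\begin{equation}\label{meansquare}
\sumdag_{|\Delta(v)|\le uX}h(v)|T(v)|^2\ll uX\log^2X+X^{9/10+2\sigma+4\eta+\eps}\ll uX\log^2X
\end{equation}
if $\eta$ is small. Now \eqref{UI1} follows from the Cauchy--Schwarz inequality, \eqref{ST} and \eqref{E}.

Next assume GRH. Choose an even Schwartz function $\Psi\ge0$ with $\Psi\ge1$ on $[-1,1]$ and $\hat\Psi$ supported in $(-1/20,1/20)$. Put
\[
\Phi(x)=\sum_{k\in\Z}\Psi(x-k)\sup_{|y-k|\le1}|\phi(y)|.
\]
Then $\Phi$ is an even Schwartz function, $\Phi\ge|\phi|$, and $\hat\Phi$ is supported in $(-1/20,1/20)$. The zeros of $\zeta_K$ lie on the critical line and those of $\zeta$ contribute $O(1)$, so $|D(K,\phi)|\le D(K,\Phi)+O(1)$. By \eqref{ef1}, it follows that
\[
S(v,\phi)\ll\log X+|S(v,\Phi)|
\]
for every irreducible $v$ with $|\Delta(v)|\le X$. Hence \eqref{UI1} for $\phi$ follows from \eqref{UI1} for $\Phi$ and \eqref{tail}.

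We turn to \eqref{UI2}. Let $z=X^{\eta/2}$. For distinct primes $\ell_1,\ell_2\le z$, let $h_{\ell_1,\ell_2}$ be the indicator function of those $v$ with $(\Delta(v),\ell_1\ell_2)=1$ for which $\ell_1,\ell_2$ have splitting types $(5),(5)$ or $(1,4),(2,3)$. Either pair of types forces irreducibility, so this is a selector of modulus $\ell_1\ell_2$.

Let $K$ be typical. One of the two cosets of $A_5$ contains $\sigma_\ell$ for at least half of the unramified $\ell\le z$. By Lemma \ref{cheb}, these $\sigma_\ell$ are equidistributed within that coset. Hence $h_{\ell_1,\ell_2}$ equals $1$ at the orbit of $K$ for a positive proportion of the pairs $(\ell_1,\ell_2)$. Averaging \eqref{UI1} over the pairs, with $u=1$ and $g$ the indicator function of $\mathcal S$, gives \eqref{UI2} for the typical fields in $\mathcal S$. The other fields contribute $O(X^{1/2+1/10})$ by the trivial bound.
\end{proof}

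\section{Proof of Theorem \ref{thmGRH}}

Assume GRH, and let $\hat\phi$ be supported in $[-\sigma,\sigma]$ with $\sigma<1/5$. Fix a selector $h$ of modulus $m$ and an admissible weight $W$. Implied constants may depend on both until Section \ref{conclusion}. We first show that
\begin{equation}\label{smoothed}
M(X):=\sum_{p\nmid m}a_p\sumdag_vh(v)(\theta_p(v)-1)W\Big(\frac{|\Delta(v)|}X\Big)\ll X .
\end{equation}

Subtract \eqref{vor} for $n=1$ from \eqref{vor} for $n=p$, and bound the dual sum for $n=1$ by \eqref{trivialdual}. For $X\ge1$ and $p\nmid m$, this gives
\begin{equation}\label{prime}
\sumdag_vh(v)(\theta_p(v)-1)W\Big(\frac{|\Delta(v)|}X\Big)=\frac X{p^5}R_p\Big(\frac{p^{10}}X\Big)+O\Big(\frac Xp+1\Big),
\end{equation}
where
\[
R_p(Y)=\sumstar_w\hat h(w)\theta_p(w)W^\sharp_w\Big(\frac{|\Delta(w)|}{m^{40}Y}\Big).
\]
Let $r(w)$ be the number of fields of which $K_w$ is the product. The prime ideal theorem under GRH \cite[Theorem 5.15]{IK} gives, for $x\ge2$,
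\begin{equation}\label{PIT}
\sum_{p\le x}\big(1+\lambda_w(p)-r(w)\big)\log p\ll x^{1/2}\log^2(x|\Delta(w)|).
\end{equation}
We therefore compare $R_p(Y)$ with
\[
R(Y)=\sumstar_w\hat h(w)r(w)W^\sharp_w\Big(\frac{|\Delta(w)|}{m^{40}Y}\Big),
\]
which does not depend on $p$.

\subsection{Estimation of $R(Y)$}

We claim that
\begin{equation}\label{R}
R(Y)\ll Y^{9/10+\eps}\qquad(Y>0).
\end{equation}
By \eqref{tail} and \eqref{decay} we have $R(Y)\ll Y^{1+\eps}$, so we may suppose that $Y$ is large. Put $P=Y^{1/5}$. For each prime $q\in(P,2P]$, apply \eqref{prime} with $p=q$ and with $q^{10}/Y\asymp Y$ in place of $X$. The dual length is then exactly $Y$, and we get
\begin{equation}\label{reverse}
R_q(Y)=\frac Y{q^5}\sumdag_vh(v)(\theta_q(v)-1)W\Big(\frac{Y|\Delta(v)|}{q^{10}}\Big)+O\Big(\frac Yq\Big).
\end{equation}
Multiply by $\log q$ and sum over $q$. By \eqref{E}, replacing $\theta_q$ by $1+\lambda(q)$ on both sides costs $O(P^{1/2}Y^{1+\eps})$. By \eqref{PIT}, the left side then becomes
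\[
R(Y)\sum_{P<q\le2P}\log q+O(P^{1/2}Y^{1+\eps}).
\]
On the right side there are $O(Y)$ orbits $v$, and each has $r(v)=1$ because $h$ is a selector. Since $Y/q^5\asymp1$, partial summation and \eqref{PIT} bound this side by $O(P^{1/2}Y^{1+\eps})$. Thus $R(Y)\ll P^{-1/2}Y^{1+\eps}$, which is \eqref{R}.

\subsection{Estimation of $M(X)$}

Insert \eqref{prime} into $M(X)$. The error terms contribute $O(X)$. By \eqref{R},
\begin{equation}\label{part1}
\sum_{p\nmid m}a_p\frac X{p^5}R\Big(\frac{p^{10}}X\Big)\ll X^{1/10+\eps}\sum_{p\le X^\sigma}p^{7/2}\ll X^{1/10+9\sigma/2+\eps}.
\end{equation}

For the difference $R_p-R$, consider a dyadic range $P<p\le2P$ with $1\le P\le X^\sigma$, and sum over $p$ first. Use \eqref{decay} with $c=1+\eps$. For a fixed $w$, replacing $\theta_p(w)$ by $1+\lambda_w(p)$ and applying \eqref{PIT} with partial summation gives
\begin{multline*}
\sum_{\substack{P<p\le2P\\ p\nmid m}}a_p\frac X{p^5}\big(\theta_p(w)-r(w)\big)W^\sharp_w\Big(\frac{X|\Delta(w)|}{m^{40}p^{10}}\Big)\\
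\ll\frac X{P^5}\Big(\frac{P^{10}}{X|\Delta(w)|}\Big)^{1+\eps}\Big(E(w)+\log^2(2P|\Delta(w)|)\Big).
\end{multline*}
The sum over $w$ converges by \eqref{tail} and \eqref{E}. Adding the dyadic ranges, we obtain
\begin{equation}\label{part2}
\sum_{p\nmid m}a_p\frac X{p^5}\Big(R_p\Big(\frac{p^{10}}X\Big)-R\Big(\frac{p^{10}}X\Big)\Big)\ll X^{5\sigma+\eps}.
\end{equation}
As $\sigma<1/5$, both \eqref{part1} and \eqref{part2} are $O(X)$. This proves \eqref{smoothed}.

\subsection{Conclusion}\label{conclusion}

We deduce \eqref{goal} from \eqref{smoothed} and Lemma \ref{UI}, without any further use of GRH. By \eqref{smoothed}, \eqref{ST} and \eqref{E},
\begin{equation}\label{smoothed2}
\sumdag_vh(v)S(v,\phi)W\Big(\frac{|\Delta(v)|}X\Big)=o(X\log X)
\end{equation}
for every fixed selector $h$ and admissible $W$.

We first remove the weight. Let $0<\delta<1$. Choose $W_0\in C_c^\infty(0,1)$ with $0\le W_0\le1$ and $\int_0^1(1-W_0)^2\dif x\le\delta$. Define $W$ by
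\[
\tilde W(s)=\tilde W_0(s)\prod_\alpha(1-\delta^{s-\alpha}),
\]
where $\alpha$ runs over the sixteen roots of $B_-$, with multiplicity. Then $W$ is admissible and
\[
W(x)=W_0(x)+\sum_{k=1}^{16}b_kW_0(x/\delta^k),\qquad b_k\ll\delta^{-9k/10}.
\]
Apply \eqref{UI1} with $u=\delta^k$ and $g(v)=W_0(|\Delta(v)|/\delta^kX)$. The $k$-th term contributes $O(\delta^{k/10}X\log X)+o(X\log X)$ to \eqref{smoothed2}. By \eqref{UI1} with $u=1$ and \eqref{count}, replacing $W_0$ by the indicator function of $(0,1]$ costs $O(\delta^{1/2}X\log X)+o(X\log X)$. The implied constants do not depend on $\delta$. Letting $X\to\infty$ and then $\delta\to0$, we find that
\begin{equation}\label{sharp}
\sumdag_{|\Delta(v)|\le X}h(v)S(v,\phi)=o(X\log X).
\end{equation}

Finally, fix a large $y$. Let $h$ be the indicator function of those $v$ that are maximal at every prime $\ell\le y$ and have splitting type $(5)$ at one or more of these primes. This is a selector, of modulus $\prod_{\ell\le y}\ell^2$. We compare the sums in \eqref{sharp} and \eqref{goal}.

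An orbit that occurs only in \eqref{sharp} is either non-maximal at some prime $p>y$, or is the maximal order of a field whose Galois group is not $S_5$. By \eqref{tail} and \cite[Theorem 4]{B3}, there are $O(X/y)+o(X)$ such orbits. A field that occurs only in \eqref{goal} has no inert prime up to $y$. The density of splitting type $(5)$ in $V(\F_\ell)$ tends to $1/5$ \cite[\S2.3]{ST}. So by \eqref{count} there are at most $\delta(y)X+o(X)$ such fields, where $\delta(y)\to0$ as $y\to\infty$.

We apply \eqref{UI1} to the first set and \eqref{UI2} to the second. Together with \eqref{sharp}, this gives
\[
\limsup_{X\to\infty}\frac1{X\log X}\Big|\sum_{K\in\cF(X)}S(K,\phi)\Big|\ll y^{-1/2}+\delta(y)^{1/2}.
\]
Letting $y\to\infty$ proves \eqref{goal}, and with it Theorem \ref{thmGRH}.

\section{Proof of Theorem \ref{thmunc}}

Let $\hat\phi$ be supported in $[-\sigma,\sigma]$ with $\sigma<1/20$. In this range Lemma \ref{UI} is unconditional, so by Section \ref{conclusion} we need only prove \eqref{smoothed}. The identity \eqref{prime} does not depend on GRH. By \eqref{trivialdual}, its right side is $O(X/p+p^{5+\eps})$. Hence
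\begin{equation}\label{uncond}
M(X)\ll\sum_{p\le X^\sigma}\frac{\log p}{\sqrt p}\Big(\frac Xp+p^{5+\eps}\Big)\ll X+X^{11\sigma/2+\eps}\ll X,
\end{equation}
and Theorem \ref{thmunc} follows.

\section{Notes}

The bound \eqref{uncond} is $O(X)$ for every $\sigma<2/11$. The smaller range in Theorem \ref{thmunc} comes from the mean square estimate \eqref{meansquare}, and through it from the root $9/10$ of \eqref{bfunction}.

The value $1/5$ in Theorem \ref{thmGRH} is the point at which the dual length $p^{10}/X$ reaches $X$. To go further by this method, one would need cancellation among the prime sums of different dual rings. Our results do not show that $\zeta_K(1/2)\neq0$ for a positive proportion of quintic fields. Since the order of vanishing is even, that conclusion would follow under GRH from \eqref{density} with support beyond $(-2/5,2/5)$.

\end{document}
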